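\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Sublacunarity and Kakeya-type sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kroc and Pramanik that sublacunary direction sets in $\R^{d+1}$ admit Kakeya-type sets. The proof includes the planar case. Slopes are assigned to lines by randomly shifted periodic stripes, and one quadratic recursion gives both the upper and the lower volume bound. An appendix uses the same construction to show that the converse, also asserted by Kroc and Pramanik, fails for $d\ge2$.
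\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}\label{background}

This paper deals with families of thin tubes whose union grows by a large factor when each tube is lengthened by a fixed factor. The problem is to find such families when the directions are confined to a given set $\Omega\subseteq\R^{d+1}\setminus\{0\}$. A tube is a solid right circular cylinder $P$, and $A_0P$ is obtained by stretching $P$ along its axis, about its centre, by the factor $A_0$.

\begin{definition}[{\cite[Definition 1.1]{KP}}]\label{def:kakeya}
The set $\Omega$ \emph{admits Kakeya-type sets} if there are $A_0\ge1$, numbers $\delta_N\searrow0$, and families $\mathbb P_N$ of tubes parallel to elements of $\Omega$, of length at least $1$ and radius at most $\delta_N$, such that
\[
\frac{|E_N^*|}{|E_N|}\longrightarrow\infty,\qquad\text{where}\quad E_N=\bigcup_{P\in\mathbb P_N}P,\quad E_N^*=\bigcup_{P\in\mathbb P_N}A_0P .
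\]
\end{definition}

These sets are the standard obstruction to $L^p$ bounds for the maximal operators
\[
D_\Omega f(x)=\sup_{\omega\in\Omega,\ h>0}\frac1{2h}\int_{-h}^h|f(x+t\omega)|\,dt,
\qquad
M_\Omega f(x)=\sup_{P\ni x}\frac1{|P|}\int_P|f| ,
\]
where $P$ runs over the tubes parallel to elements of $\Omega$ whose radius does not exceed their length. Both $D_\Omega1_{E_N}$ and $M_\Omega1_{E_N}$ are at least $1/(2A_0)$ on $E_N^*$. So if $\Omega$ admits Kakeya-type sets, neither operator is bounded on $L^p(\R^{d+1})$ for any $1\le p<\infty$.

\subsection{Results}

Roughly, a subset of $\R$ is lacunary of order $n$ if a sequence converging at least geometrically cuts it into pieces of order $n-1$. A direction set is sublacunary if its one-dimensional projections do not all have this structure with uniform parameters. Section \ref{sec:lac} has the definitions.

Lacunarity leads to bounded maximal operators in the work of Nagel, Stein and Wainger \cite{NSW}, Sj\"ogren and Sj\"olin \cite{SS}, Alfonseca \cite{A}, and Parcet and Rogers \cite{PR}. In the other direction, Bateman and Katz \cite{BK} built Kakeya-type sets for the Cantor set of slopes by a random construction, and Bateman \cite{B} took up general planar sets. Parcet and Rogers \cite{PR} lifted such planar examples to higher dimensions through two-dimensional projections, while Kroc and Pramanik \cite{KP} gave a direct construction in $\R^{d+1}$. Hagelstein, Radillo-Murguia and Stokolos \cite{HRS} later found a gap in \cite{B}. The planar case has since been treated in a monograph of Kroc, Lee and Pramanik \cite{KLP}, by means of pruned trees and sticky maps.

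Our purpose is to prove the main theorem of \cite{KP} without using any of these results.

\begin{theorem}\label{thm:main}
Let $d\ge1$. Every direction set $\Omega\subseteq\R^{d+1}\setminus\{0\}$ that is sublacunary in the sense of Definition \ref{def:dir} admits Kakeya-type sets, with $A_0=3$. Consequently $D_\Omega$ and $M_\Omega$ are unbounded on $L^p(\R^{d+1})$ for all $1\le p<\infty$.
\end{theorem}

For $d\ge2$ this is \cite[Theorem 1.2]{KP}. Theorem 1.3 of \cite{KP} goes on to assert that sublacunarity, the existence of Kakeya-type sets, and unboundedness of the maximal operators are equivalent. Beyond Theorem \ref{thm:main}, this needs the implication from unboundedness to sublacunarity, which \cite{KP} draws from the literature. For $d=1$ that implication is known \cite{SS,A} (see also \cite[Theorem 1.1]{KLP}), and we do not reprove it. For $d\ge2$ it is false.

\begin{theorem}\label{thm:counter}
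For each $d\ge2$ there is a direction set in $\R^{d+1}$ that is admissible lacunary of finite order and admits Kakeya-type sets.
\end{theorem}

This does not conflict with the results of \cite{PR}. Theorem A there requires its dividing sequences to be lacunary about $0$ in one common basis, whereas \cite[\S2.4]{KP} applies it to sequences with arbitrary limits. Whether uniformly lacunary planar projections suffice for boundedness is left open in \cite{PR}, after Theorem C.

\subsection{Structure of the proofs and layout of the paper}

Section \ref{sec:trees} shows that a sublacunary set contains binary trees of any height in which sibling clusters are as well separated as we like. Section \ref{sec:random} turns such a tree of height $n$ into a random union of lines. A point at distance $t\le2$ from the hyperplane where the lines start is covered with probability comparable to $1/(1+nt)$. The integral of this function is about $(\log n)/n$ over $[0,1]$ and about $1/n$ over $[1,2]$, which proves Theorem \ref{thm:main}. The appendix proves Theorem \ref{thm:counter} and is not needed for Theorem \ref{thm:main}.

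The random choice of slopes along a tree, and the two target sizes $(\log n)/n$ and $1/n$, come from \cite{BK,B}. The idea of first extracting a tree with Euclidean separation is from \cite{KP}. The common point in Lemma \ref{lem:lac} plays the role of the distinguished ray in \cite[Lemma 5]{B}. Our recursion is that of a critical branching process, and it is solved as in the classical proof of Kolmogorov's survival estimate.

The simplification has three sources. We let the separation depend on $n$ and use stripes in place of $M$-adic grids. The covering probability can then be computed almost exactly, which replaces both the percolation theorem and the counting of intersecting tubes. We also compare the two expected volumes directly, so no second moment estimate is required.

\section{Finite order lacunarity}\label{sec:lac}

We recall the definitions of \cite[\S2]{KP}. Let $0<\lambda<1$. A \emph{lacunary sequence} with constant at most $\lambda$ is a strictly monotone sequence $a_j\to\alpha$ such that $|a_{j+1}-\alpha|\le\lambda|a_j-\alpha|$ for all $j$. Its \emph{gaps} are the intervals $[a,b)$ whose endpoints are consecutive terms.

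\begin{definition}\label{def:lac}
The class $\Lambda(0;\lambda)$ consists of the subsets of $\R$ with at most one point. For $n\ge1$, we write $U\in\Lambda(n;\lambda)$ if there is a lacunary sequence $A$ with constant at most $\lambda$ such that $U\subseteq(\inf A,\sup A)$ and $U\cap I\in\Lambda(n-1;\lambda)$ for every gap $I$ of $A$.
\end{definition}

By induction, a set with at most one point belongs to every $\Lambda(n;\lambda)$. Monotonicity of $A$ is not stipulated in \cite{KP}. Dropping it only enlarges the classes $\Lambda(n;\lambda)$, so Theorems \ref{thm:main} and \ref{thm:counter} hold under either reading.

\begin{definition}\label{def:dir}
Let $\mathcal C_\Omega=\{r\omega:r>0,\ \omega\in\Omega\}$. A \emph{shadow} of $\Omega$ is a set $\pi(W)\subseteq\R$, where $\mathbb V$ is a hyperplane at distance $1$ from the origin, $W$ is a bounded subset of $\mathcal C_\Omega\cap\mathbb V$, and $\pi$ is one coordinate of an orthonormal coordinate system on $\mathbb V$. We call $\Omega$ \emph{admissible lacunary of finite order} if there are $n$, $R$ and $\lambda<1$ such that every shadow is covered by $R$ members of $\Lambda(n;\lambda)$. Otherwise $\Omega$ is \emph{sublacunary}.
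\end{definition}

\section{Separated trees}\label{sec:trees}

\subsection{A reformulation of Theorem \ref{thm:main}}

\begin{definition}\label{def:tree}
Let $0<\eps<\frac12$. An \emph{$\eps$-tree of height $0$} in $\R^d$ is a single point. An \emph{$\eps$-tree of height $n\ge1$} is a union $S=S_0\cup S_1$ of two $\eps$-trees of height $n-1$, its \emph{halves}, for which there is an affine function $\phi:\R^d\to\R$ with
\begin{equation}\label{eq:sep}
|\phi(s)-i|\le\eps\qquad\text{for } s\in S_i,\quad i=0,1 .
\end{equation}
\end{definition}

The halves are disjoint, and different vertices of the tree may use different functions $\phi$. Theorem \ref{thm:main} splits into two statements.

\begin{proposition}\label{prop:tree}
Let $\Omega$ be sublacunary, $n\ge1$ and $0<\eps<\frac12$. In suitable orthonormal coordinates on $\R^{d+1}$, the cone $\mathcal C_\Omega$ contains $\{1\}\times S$ for some $\eps$-tree $S\subseteq\R^d$ of height $n$.
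\end{proposition}

\begin{proposition}\label{prop:kakeya}
Let $n\ge7$ and $\delta>0$, and let $S\subseteq\R^d$ be a $(2n)^{-2}$-tree of height $n$. There is a nonempty finite family of tubes $P$, parallel to elements of $\{1\}\times S$, of length at least $1$ and radius at most $\delta$, such that
\[
\Bigl|\bigcup3P\Bigr|\ge c_d\log n\,\Bigl|\bigcup P\Bigr|,\qquad c_d=\frac1{5\cdot3^d}.
\]
\end{proposition}

Applying both with $\eps=(2n)^{-2}$ and $\delta=1/n$, and letting $n\to\infty$, gives Theorem \ref{thm:main}.

\subsection{Lacunarity and trees}

\begin{lemma}\label{lem:lac}
Let $\lambda=1/(1+\eps)$. A bounded set $U\subseteq\R$ that contains no $\eps$-tree of height $n+1$ is a union of $3^n$ members of $\Lambda(n;\lambda)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:tree}]
By the lemma and Definition \ref{def:dir}, some shadow $\pi(W)$ contains an $\eps$-tree of height $n$. Choose one preimage in $W$ of each of its points, and compose the functions $\phi$ with the affine map $\pi$. This gives an $\eps$-tree in $W\subseteq\mathcal C_\Omega\cap\mathbb V$. Now choose coordinates in which $\mathbb V=\{1\}\times\R^d$.
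\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lac}]
Any two distinct points form a tree of height $1$, which settles $n=0$. We proceed by induction, with $n\ge1$.

For each $\eps$-tree $S\subseteq U$ of height $n$, let $J_S$ be the closed interval with centre $\min S$ and radius $\diam(S)/\eps$. If $J_S$ and $J_{S'}$ were disjoint, the affine function equal to $0$ at $\min S$ and to $1$ at $\min S'$ would make $S\cup S'$ an $\eps$-tree of height $n+1$. So these compact intervals meet pairwise, and some $\alpha\in\R$ lies in all of them. Thus
\begin{equation}\label{eq:near}
\diam S\ge\eps\dist(\alpha,S)\quad\text{for every $\eps$-tree $S\subseteq U$ of height $n$.}
\end{equation}

Take $D>0$ with $U\subseteq(\alpha-D,\alpha+D)$. The gaps of the two lacunary sequences $A^\pm=\{\alpha\pm D\lambda^j:j\ge0\}$ cover $U\setminus\{\alpha\}$. Each gap $I$ has length $\eps\dist(\alpha,I)$, and its finite subsets have strictly smaller diameter. By \eqref{eq:near}, $U\cap I$ contains no $\eps$-tree of height $n$. It is therefore a union of sets $U_{I,i}\in\Lambda(n-1;\lambda)$, $1\le i\le3^{n-1}$. For fixed $i$, the union of the $U_{I,i}$ over the gaps of $A^+$ belongs to $\Lambda(n;\lambda)$, and likewise for $A^-$. Together with $U\cap\{\alpha\}$, we have used $2\cdot3^{n-1}+1\le3^n$ sets.
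\end{proof}

\section{Random construction of Kakeya-type sets}\label{sec:random}

\subsection{The slope assignment}

Write points of $\R^{d+1}$ as $(t,x)\in\R\times\R^d$. A map $\sigma:\R^d\to S$ determines the union of lines
\[
K(\sigma)=\{(t,z+t\sigma(z)):t\in\R,\ z\in\R^d\}.
\]
Thus
\begin{equation}\label{eq:member}
(t,x)\in K(\sigma)\quad\Longleftrightarrow\quad\sigma(x-ts)=s\ \text{ for some }s\in S .
\end{equation}

We attach a random map $\sigma$ to each $\eps$-tree $S$. If $S$ is a point, $\sigma$ is constant. Otherwise let $S_0,S_1,\phi$ be as in \eqref{eq:sep}. Let $\sigma_0,\sigma_1$ be the random maps of the two halves and let $\theta$ be uniform on $[0,4)$, all three being independent. With $H=[0,2)+4\mathbb Z$, put
\[
\sigma(z)=\begin{cases}\sigma_0(z)&\text{if }\phi(z)+\theta\in H,\\ \sigma_1(z)&\text{if }\phi(z)+\theta\notin H.\end{cases}
\]
By \eqref{eq:member}, the condition $(t,x)\in K(\sigma)$ is jointly Borel in $(t,x)$ and the finitely many shifts $\theta$.

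\begin{lemma}\label{lem:prob}
Let $S$ be an $\eps$-tree of height $n$. For all $0\le t\le2$ and $x\in\R^d$,
\[
\frac1{1+nt/2}-4n\eps\ \le\ \Pr\bigl((t,x)\in K(\sigma)\bigr)\ \le\ \frac1{1+nt/4}+4n\eps .
\]
\end{lemma}

We first use the lemma to finish the proof of the theorem.

\subsection{Proof of Proposition \ref{prop:kakeya}}

Here $4n\eps=1/n$. Choose $r>0$ with $S\subseteq[-r,r]^d$, and set
\[
F=K(\sigma)\cap\bigl((0,1)\times[-r,r]^d\bigr),\qquad G=K(\sigma)\cap\bigl([1,2]\times[-3r,3r]^d\bigr).
\]
Lemma \ref{lem:prob} and Fubini's theorem give, for $n\ge7$,
\[
\mathbb E|F|\ge(2r)^d\,\frac{2\log(1+n/2)-1}{n}>(2r)^d\,\frac{\log n}n,
\qquad
\mathbb E|G|\le(6r)^d\,\frac5n .
\]
Hence $|F|-c_d\log n\,|G|$ has positive expectation. Fix a realization for which it is positive. By regularity of Lebesgue measure there are a compact set $F'\subseteq F$ and an open set $O\supseteq G$ with $|F'|>c_d\log n\,|O|$.

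Each point of $F'$ lies on a line in $K(\sigma)$ with direction in $\{1\}\times S$. The part of this line over $1\le t\le2$ is a compact segment of length at least $1$ contained in $G$. It is therefore the axis of a tube $P\subseteq O$ of radius at most $\delta$. The axis of $3P$ runs over $0\le t\le3$, so the given point is interior to $3P$. By compactness, finitely many of the tubes $3P$ cover $F'$, and for these
\[
\Bigl|\bigcup3P\Bigr|\ge|F'|>c_d\log n\,|O|\ge c_d\log n\,\Bigl|\bigcup P\Bigr| .
\]
This proves the proposition.\qed

\subsection{Proof of Lemma \ref{lem:prob}}

Fix $(t,x)$ and define
\[
q_0=1,\qquad q_{n}=q_{n-1}-\frac t4\,q_{n-1}^2 .
\]
Then $0<q_n\le1$, and
\[
\frac1{q_n}-\frac1{q_{n-1}}=\frac t{4-tq_{n-1}}\in\Bigl[\frac t4,\frac t2\Bigr].
\]
So $1+nt/4\le1/q_n\le1+nt/2$. It suffices to prove that $p=\Pr((t,x)\in K(\sigma))$ satisfies
\begin{equation}\label{eq:claim}
|p-q_n|\le4n\eps .
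\end{equation}
For $n=0$ we have $K(\sigma)=\R^{d+1}$ and $p=1$. Let $n\ge1$, and suppose that \eqref{eq:claim} holds, with $n-1$ in place of $n$, for the two probabilities $p_i=\Pr((t,x)\in K(\sigma_i))$.

The variable $\vartheta=\theta+\phi(x)+t\phi(0)$ is uniform modulo $4$ and independent of $\sigma_0,\sigma_1$. Since $\phi$ is affine,
\[
\phi(x-ts)+\theta=\vartheta-t\phi(s).
\]
For $s\in S_i$ this is within $2\eps$ of $\vartheta-it$. Outside an event of probability at most $4\eps$, both $\vartheta$ and $\vartheta-t$ are at distance more than $2\eps$ from $\partial H=2\mathbb Z$. In that case, for every $s\in S_i$, we have $\phi(x-ts)+\theta\in H$ if and only if $\vartheta-it\in H$. By \eqref{eq:member}, the event $\{(t,x)\in K(\sigma)\}$ therefore agrees, outside the exceptional event, with
\[
\bigl\{\vartheta\in H,\ (t,x)\in K(\sigma_0)\bigr\}\ \cup\ \bigl\{\vartheta-t\notin H,\ (t,x)\in K(\sigma_1)\bigr\}.
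\]
Each of the two conditions on $\vartheta$ has probability $\frac12$. They hold together exactly when $\vartheta\in[0,t)$ modulo $4$, which has probability $t/4$. Independence and inclusion--exclusion now give
\[
|p-\Phi(p_0,p_1)|\le4\eps,\qquad\text{where}\quad\Phi(a,b)=\frac{a+b}2-\frac t4\,ab .
\]
Both partial derivatives of $\Phi$ lie in $[0,\frac12]$ on $[0,1]^2$, and $\Phi(q_{n-1},q_{n-1})=q_n$. Hence
\[
|p-q_n|\le4\eps+\max_i|p_i-q_{n-1}|\le4n\eps .
\]
This proves \eqref{eq:claim}. The proof of Theorem \ref{thm:main} is complete.\qed

\section{Appendix: Failure of the converse in higher dimensions}

Proposition \ref{prop:kakeya} allows $\phi$ to change from vertex to vertex, while a shadow uses one fixed projection. We exploit this difference by building tall trees in $\R^2$ that have no tall trees in their shadows.

\subsection{Trees in a shadow}

A \emph{quotient} is a function $f=\xi/\eta$, where $\xi,\eta$ are linearly independent affine functions on $\R^2$. We write $\mathcal P$ for their span. For $A\subseteq\R^2$, let $\rho(A)=\rho_f(A)$ be the least $n\ge0$ such that $f(A\setminus\{\eta=0\})$ contains no $\frac16$-tree of height $n$, or $\infty$ if there is no such $n$. A single point has $\rho\le1$.

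\begin{lemma}\label{lem:rules}
\textup{(i)} $\rho(A\cup B)\le\rho(A)+\rho(B)$.

\textup{(ii)} Let $A=\bigcup_kA_k$, and let $u,u'\in\mathcal P$ have no zeros on $A$. Suppose that the values of $|u/u'|$ at points of different $A_k$ always differ by a factor greater than $4$. Then $\rho(A)\le2+\sup_k\rho(A_k)$.
\end{lemma}

\begin{proof}
(i) We show by induction on $a$ that a tree of height $a+b$ lying in $X\cup Y$ contains a tree of height $a$ in $X$ or one of height $b$ in $Y$. If $a=0$, the tree either meets $X$ or lies in $Y$. If $a\ge1$, apply the hypothesis to both halves. Unless one of them contains a tree of height $b$ in $Y$, each contains a tree of height $a-1$ in $X$, and these two form a tree of height $a$.

(ii) Let $\psi\not\equiv0$ be affine on $\R$, and let $S_0\cup S_1\subseteq\R$ be a $\frac16$-tree with function $\phi$. Either $\psi$ is constant or $\psi=c(\phi-\gamma)$. In the second case choose $i$ with $|\gamma-i|\ge\frac12$. In both cases, $|\psi|$ varies by a factor of at most $2$ on one of the halves.

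Now $u/\eta$ and $u'/\eta$ are nonzero affine functions of $f$. Passing to a half twice, we see that a tree of height $m+2$ in the image of $A$ contains a tree of height $m$ on whose preimage in $A$ the function $|u/u'|$ varies by a factor of at most $4$. This preimage lies in a single $A_k$.
\end{proof}

\subsection{A tree with lacunary shadows}

\begin{lemma}\label{lem:block}
For every $n\ge1$ and $0<\eps<\frac12$ there is an $\eps$-tree $\Gamma\subseteq\R^2$ of height $n$ such that $\rho_f(\Gamma)\le31$ for every quotient $f$.
\end{lemma}

\begin{proof}
Use coordinates $(x,y)$. Let $\mathbb L$ be the space of affine functions of $x$, with the inner product that makes $1,x$ orthonormal. For $w\in\{0,1\}^n$ choose distinct powers $x_w$ of $\frac1{10}$, all at most $\eps/(2n)$. For small $\tau>0$ put
\[
\ell_k=1+kx,\qquad g_w=\sum_{k=1}^nw_k\tau^k\ell_k\in\mathbb L,\qquad p_w=(x_w,g_w(x_w)),
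\]
and let $\Gamma$ be the set of points $p_w$. We identify $w$ with $p_w$. Implicit constants may depend on $n$ and the $x_w$, but not on $\tau$ or $f$, and $\tau$ is taken small in terms of them and $\eps$.

At the points with prescribed digits $w_1,\dots,w_{k-1}$, the affine function
\[
\tau^{-k}\Bigl(y-\sum_{i<k}w_i\tau^i\ell_i(x)\Bigr)
\]
takes the values $w_k\ell_k(x_w)+O(\tau)$, which are within $\eps$ of $w_k$. So $\Gamma$ is an $\eps$-tree of height $n$.

Fix $f$. Lemma \ref{lem:rules}(ii), applied to single points, gives the following test:
\begin{equation}\label{eq:test}
\begin{gathered}
\rho(B)\le3\ \text{ if there are } u,u'\in\mathcal P\text{ such that}\\
u(p_w)=x_w+O(\tau)\ \text{ and }\ u'(p_w)=1+O(\tau)\ \text{ for all }w\in B.
\end{gathered}
\end{equation}
This settles the case $\mathcal P=\mathbb L$. Otherwise $\mathcal P$ is spanned by a unit vector $h\in\mathbb L$ and a function $y-m(x)$ with $m\in\mathbb L$. Complete $h$ to an orthonormal basis $h,h^\perp$ of $\mathbb L$.

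No unit vector of $\mathbb L$ vanishes at two of the $x_w$ or is parallel to two of the $\ell_k$. By compactness of the unit circle, $|h(x_w)|\gtrsim1$ for all $w$ with at most one exception, and $|\langle\ell_k,h^\perp\rangle|\gtrsim1$ for all $k$ with at most one exception $k_0$. Discard the exceptional word, and divide the rest into two sets according to the digit $w_{k_0}$ (take any $k_0$ if there is no exception). By Lemma \ref{lem:rules}(i), it suffices to prove $\rho(A)\le15$ when $A$ is either of these sets. We may assume that $A$ is nonempty.

For $v\in A$ define
\[
b_v=\langle g_v-m,h^\perp\rangle,\qquad u_v=y-m-\langle g_v-m,h\rangle h\in\mathcal P .
\]
Then $u_v=y-g_v+b_vh^\perp$, so
\begin{equation}\label{eq:uv}
u_v(p_w)=(g_w-g_v)(x_w)+b_vh^\perp(x_w).
\end{equation}
We claim that
\begin{equation}\label{eq:flat}
\rho(B)\le3\quad\text{if } b_v\ne0\text{ and }\|g_w-g_v\|\lesssim\tau|b_v|\text{ for all }w\in B .
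\end{equation}
Indeed, \eqref{eq:uv} then gives $u_v(p_w)/b_v=h^\perp(x_w)+O(\tau)$ on $B$. Expanding $x$ and $1$ in the basis $h,h^\perp$, and replacing $h^\perp$ by $u_v/b_v$, produces the functions required in \eqref{eq:test}.

Now fix $v\in A$ with $|b_v|$ minimal. Let $A_k$ be the set of $w\in A$ that first differ from $v$ in place $k$; note that $A_{k_0}=\emptyset$. For $w\in A_k$ we have $g_w-g_v=\pm\tau^k\ell_k+O(\tau^{k+1})$, and therefore
\[
2|b_w|\ge|b_w-b_v|\gtrsim\tau^k .
\]
For $w,w'\in A_k$ we also have $\|g_{w'}-g_w\|\lesssim\tau^{k+1}$. So \eqref{eq:flat}, with $w$ in place of $v$, gives $\rho(A_k)\le3$ for each $k$. We sort the indices $k$ into three groups.
\begin{itemize}
\item The union of the $A_k$ with $|b_v|\ge\tau^{k-1}$ has $\rho\le3$, by \eqref{eq:flat}.
\item If $|b_v|\le\tau^{k+1}$, then \eqref{eq:uv} shows that $|u_v/h|$ is comparable to $\tau^k$ on $A_k$. The union of these $A_k$ has $\rho\le5$, by Lemma \ref{lem:rules}(ii).
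\item At most two indices satisfy $\tau^{k+1}<|b_v|<\tau^{k-1}$. They contribute at most $6$.
\end{itemize}
Adding the point $v$, we get $\rho(A)\le3+5+6+1=15$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

We place the trees along a parabola and argue by dominant monomials, as \cite[\S2]{KP} does for the directions of \cite{NSW}. For $n\ge7$ let $\Gamma_n$ be given by Lemma \ref{lem:block} with $\eps=(2n)^{-2}$. Invertible affine maps of $\R^2$ preserve the conclusion of that lemma, so we may assume that
\[
\Gamma_n\subseteq[\beta^n,2\beta^n]\times[\beta^{2n},2\beta^{2n}],\qquad\beta=10^{-3}.
\]
Let $\Gamma=\bigcup_n\Gamma_n$ and $\Omega=\{1\}\times\Gamma\times\{0\}^{d-2}$. By Proposition \ref{prop:kakeya}, $\Omega$ admits Kakeya-type sets.

Fix a quotient $f$. The monomials $e_0=1$, $e_1=x$, $e_2=y$ satisfy $\beta^{in}\le e_i\le2\beta^{in}$ on $\Gamma_n$. For $i=0,1,2$ choose a nonzero $u_i\in\mathcal P$ with no $e_i$ term. It is a sum of two terms, one of which may vanish identically. Since $\beta^{-1}>16$, the moduli of these terms can be within a factor $2$ of each other at points of at most one $\Gamma_n$. Set aside these exceptional trees, at most three in all. Sort the remaining points into at most eight classes, according to which term of each $u_i$ is the larger.

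On a given class, let the larger term of $u_0$ be a multiple of $e_i$, and let the larger term of $u_i$ be a multiple of $e_j$. Then $j\ne i$. At the points of the class in $\Gamma_n$, the ratio $|u_0/u_i|$ is within a factor $6$ of $c\beta^{(i-j)n}$, with $c>0$ independent of $n$. Since $\beta^{-1}/36>4$, Lemma \ref{lem:rules}(ii) bounds $\rho$ of the class by $33$. Thus, for every $f$,
\[
\rho_f(\Gamma)\le3\cdot31+8\cdot33=357 .
\]

On the hyperplane $\{z:z\cdot\nu=1\}$, the cone $\mathcal C_\Omega$ consists of points $\omega/(\omega\cdot\nu)$ with $\omega\in\Omega$. So a shadow of $\Omega$ either has at most one point, or is a bounded subset of the image of $\Gamma$ under a quotient. By Lemma \ref{lem:lac}, every shadow is a union of $3^{356}$ members of $\Lambda(356;\frac67)$. Hence $\Omega$ is admissible lacunary of finite order.\qed

\end{document}
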